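\documentclass[a4paper]{article}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sd}{s^{\mathrm{diff}}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Que}[Th]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rmk}[Th]{Remark}

\begin{document}

\title{\textbf{On the differential signature and the $F$-signature. Applications to a regularity question in positive characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
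\maketitle

\begin{abstract}
Let $R$ be the local ring at a closed point of a variety over an algebraically closed field of positive characteristic. We first bound the $F$-signature of the normalization of $R$ from below in terms of the differential signature of $R$. The ring is not assumed to be $F$-pure, Cohen-Macaulay or $\mathbb{Q}$-Gorenstein.

We then use this bound to settle, in positive characteristic, a question left open by Brenner, Jeffries and N\'u\~nez-Betancourt: if $R$ is normal and has differential signature one, then it is regular. More generally, we prove that $R$ has differential signature one if and only if its normalization is regular and is mapped into $R$ by a power of Frobenius.

Finally, we give normal examples with positive differential signature and zero $F$-signature.

\medskip
\noindent 2020 \emph{Mathematics Subject Classification.} 13N10, 13A35, 14B05. \\
\textbf{Keywords:} differential operator, differential signature, $F$-signature, Wronskian, Cartier operator.
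\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field and let $(R,\mm)$ be the local ring at a closed point of an integral $k$-variety of dimension $d\geq 1$. We write $D^n(R)$ for the module of $k$-linear differential operators of order at most $n$ on $R$, in the sense of Grothendieck \cite{EGA}.

When $R$ is regular, every function outside $\mm^n$ is sent to a unit by an operator of order less than $n$. At a singular point there may be far fewer such functions. H. Brenner, J. Jeffries and L. N\'u\~nez-Betancourt used their number to measure the singularity \cite{BJN}:

\begin{Def}
The \emph{$n$-th differential power} of $\mm$ is the ideal
$$\mm^{\langle n\rangle}=\{f\in R \mid \delta(f)\in\mm \text{ for all } \delta\in D^{n-1}(R)\}.$$
The \emph{differential signature} of $R$ is
$$\sd(R)=\limsup_{n\to\infty}\frac{\dim_k R/\mm^{\langle n\rangle}}{n^d/d!}.$$
\end{Def}

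They proved that $\sd(R)$ is the asymptotic proportion of free summands in the modules of principal parts, so that $0\leq\sd(R)\leq 1$. This makes it an analogue, available in every characteristic, of the \emph{$F$-signature} $s(R)$. The latter is the asymptotic proportion of free summands in the Frobenius direct images of $R$ (see \cite{SVdB,HL,Tucker}).

Several properties of the $F$-signature have a differential counterpart. For instance, an $F$-pure ring has positive differential signature exactly when it is strongly $F$-regular \cite{BJN}. J. Jeffries and I. Smirnov obtained a transformation rule under finite maps that are \'etale in codimension one \cite{JS}.

The most basic property of the $F$-signature, however, is that it equals one only for regular rings. This fails for the differential signature, which equals one for the cusp $k[t^2,t^3]_{(t^2,t^3)}$. The normal case was left open in \cite{BJN}:

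\begin{Que}
\label{Question}
If $R$ is normal and $\sd(R)=1$, must $R$ be regular?
\end{Que}

We answer this question in positive characteristic, and we also describe all the non-normal rings of differential signature one. From now on, $k$ has characteristic $p>0$, the letter $q$ denotes a power of $p$ and $\overline{R}$ is the normalization of $R$. For a ring $B$, we denote by $B^q$ its subring of $q$-th powers.

\begin{Th}
\label{ThMain}
The following are equivalent:
\begin{itemize}
\item[(1)] $\sd(R)=1$.
\item[(2)] $\overline{R}$ is regular and $\overline{R}^{\,q}\subset R$ for some $q$.
\end{itemize}
In particular, if $R$ is normal, then $\sd(R)=1$ if and only if $R$ is regular.
\end{Th}

It would be natural to try to deduce the normal case from an inequality $\sd(R)\leq s(R)$. This inequality is false: in characteristic two there are normal surface singularities with $\sd(R)\geq 1/2$ that are not even $F$-pure (Example \ref{ExInsep}). We show instead that $1-s$ is bounded by a multiple of $1-\sd$.

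To do so, we attach a concave function to the Taylor expansions of the elements of the normalization, measuring their coefficients with a valuation. This construction is a non-archimedean version of the Chebyshev transform of V. Zaharjuta \cite{Zah} and D. Witt Nystr\"om \cite{WN} (see also \cite{BC}). Both signatures turn out to be related to the difference between this function and a linear one.

Section \ref{SecPrelim} collects the necessary background. In Section \ref{SecAnti} we recall that Wronskians of differential operators are pluri-anticanonical sections, and that such sections define maps along Frobenius. Both facts are classical, and they are the only places where normality is used.

In Section \ref{SecConcave} we define the concave function and bound it from above by a linear function. Section \ref{SecCompare} has two estimates for the difference between them. The first says that it is small when the differential signature is close to one. The second says that, when it is small, the $F$-signature is close to one. Together they give our comparison inequality (Theorem \ref{ThIneq}).

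Finally, in Section \ref{SecOne} we prove Theorem \ref{ThMain} and present the examples.

\section{Preliminaries}
\label{SecPrelim}

The following data will be fixed throughout:
\begin{itemize}
\item the fraction field $K$ of $R$ and an element $0\neq c\in R$ with $c\overline{R}\subset R$;
\item the localization $(S,\nn)$ of $\overline{R}$ at one of its maximal ideals;
\item a discrete valuation $v:K^*\to\mathbb{Z}$ whose valuation ring $V$ dominates $S$, with an element $\pi\in V$ such that $v(\pi)=1$;
\item elements $x_1,\ldots,x_d\in R$ forming a separating transcendence basis of $K$ over $k$.
\end{itemize}
For $v$ one can take the valuation of a divisor lying over $\nn$ in the normalized blow-up of $\nn$. We put $v(\nn)=\min\{v(f)\mid f\in\nn\}\geq 1$ and $\one=(1,\ldots,1)\in\N^d$. We also set
$$N_n=\#\{\alpha\in\N^d \mid |\alpha|\leq n\}=\binom{n+d}{d},\qquad m_n=\sum_{|\alpha|\leq n}\alpha_1,\qquad a_n=\dim_k R/\mm^{\langle n+1\rangle}.$$
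Thus $\sd(R)=\limsup a_n/N_n$ and, by symmetry, $\sum_{|\alpha|\leq n}\alpha=m_n\one$.

\subsection{About Taylor expansions}

Since $K$ is separable over $k(x_1,\ldots,x_d)$, there is a unique homomorphism of $k$-algebras
$$\tau:K\to K[[\xi_1,\ldots,\xi_d]],\qquad \tau(f)=\sum_{\alpha}\partial_\alpha(f)\,\xi^\alpha,$$
with $\partial_0(f)=f$ and $\tau(x_i)=x_i+\xi_i$. The map $a\otimes f\mapsto a\tau(f)$ identifies the module of principal parts of order $n$ of $K$ with $P_n=K[\xi]/(\xi)^{n+1}$.

A differential operator $\delta$ of order at most $n$ on $K$ is then the same as a $K$-linear form on $P_n$, through $\delta(f)=\langle\delta,\tau(f)\rangle$. The $\partial_\alpha$ form the basis dual to the monomials. Operators on $R$ or $\overline{R}$ extend uniquely to every localization, and in particular to $K$. We refer to \cite[\S\S 16.8 and 16.11]{EGA} for these facts.

Since $\tau(f^q)\equiv f^q$ modulo $(\xi_1^q,\ldots,\xi_d^q)$, the operator $\partial_\alpha$ is $K^q$-linear when all $\alpha_i<q$. In particular, every operator of order less than $q$ is $K^q$-linear.

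We need the following version of Eisenstein's theorem on the denominators of an algebraic power series:

\begin{Lem}
\label{LemEis}
Let $B$ be $R$ or $S$. There exists $0\neq h\in B$ such that $h^{|\alpha|}\partial_\alpha(B)\subset B$ for all $\alpha$.
\end{Lem}

\begin{proof}
Write $B$ as a localization of $k[x_1,\ldots,x_d,y_1,\ldots,y_r]$. For each $j$, choose a polynomial $\Phi_j(X,Y)$ over $k$ with $\Phi_j(x,y_j)=0$ and $g_j=\frac{\partial\Phi_j}{\partial Y}(x,y_j)\neq0$. Expanding, we get
$$\Phi_j(x+g_j^2\xi',\,y_j+g_j\eta)=g_j^2\,(\eta+\Psi_j(\xi',\eta)),$$
where $\Psi_j\in B[\xi',\eta]$ lies in the ideal $(\xi')+(\eta^2)$. The equation $\eta+\Psi_j=0$ has a solution $\eta_j\in B[[\xi']]$ without constant term. By uniqueness in Hensel's lemma, $\tau(y_j)=y_j+g_j\eta_j(\xi/g_j^2)$.

Let $h=\prod_j g_j^2$. The ring $B[[\xi/h]]$ contains all the $\tau(x_i)$ and $\tau(y_j)$, and an element of this ring is invertible if its constant term is a unit of $B$. Hence $\tau(B)\subset B[[\xi/h]]$.
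\end{proof}

\begin{Lem}
\label{LemDual}
There exist $\delta_1,\ldots,\delta_{a_n}\in D^n(R)$ and $f_1,\ldots,f_{a_n}\in R$ such that the matrix $(\delta_i(f_j))$ is the identity modulo $\mm$. In particular, $a_n\leq N_n$.
\end{Lem}

\begin{proof}
The $k$-linear forms $f\mapsto\delta(f)\bmod\mm$, with $\delta\in D^n(R)$, have common kernel $\mm^{\langle n+1\rangle}$. This ideal contains $\mm^{n+1}$, so it has finite codimension. The forms therefore make up the whole dual of $R/\mm^{\langle n+1\rangle}$, and we can take dual bases. The resulting operators are linearly independent over $K$, which gives the inequality.
\end{proof}

\subsection{About lattices}

A \emph{lattice} in $P_n$, or in its dual, is a finitely generated $V$-submodule $\Lambda$ of rank $N_n$. We denote by $\vol(\Lambda)$ the valuation of the determinant of a $V$-basis of $\Lambda$, written in the basis $(\xi^\alpha)$ or $(\partial_\alpha)$. The dual lattice $\Lambda^\vee$ satisfies $\vol(\Lambda^\vee)=-\vol(\Lambda)$. If $\Lambda'\subset\Lambda$, then $\vol(\Lambda')-\vol(\Lambda)$ is the length of $\Lambda/\Lambda'$.

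\begin{Lem}
\label{LemLattice}
\leavevmode
\begin{itemize}
\item[(1)] Suppose that $z\Lambda\subset\Lambda'\subset\Lambda$, with $0\neq z\in V$, and that the image of $\Lambda'$ in $\Lambda/\pi\Lambda$ has dimension at least $a$. Then $\vol(\Lambda')-\vol(\Lambda)\leq(N_n-a)\,v(z)$.
\item[(2)] Let $M_0,M_1$ be $N\times N$ matrices over $V$, with $M_0$ of rank at most $r\leq N$. Then $v(\det(M_0+\pi^jM_1))\geq j(N-r)$ for all $j\geq0$.
\end{itemize}
\end{Lem}

\begin{proof}
In $(1)$, the module $\Lambda/\Lambda'$ is killed by $z$ and, by Nakayama's Lemma, it is generated by $N_n-a$ elements. For $(2)$, expand the determinant multilinearly in the rows. The terms involving more than $r$ rows of $M_0$ vanish.
\end{proof}

\subsection{About the $F$-signature}

The ring $S$ is a finite $S^q$-module of rank $q^d$. Let $r_q$ be the largest rank of a free direct summand of this module. We will use the following result. The first assertion is due to K. Tucker \cite{Tucker}. The second is due to C. Huneke and G. Leuschke \cite{HL} in the Cohen-Macaulay case and to Y. Yao \cite{Yao} in general.

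\begin{Th}
\label{ThFsig}
The limit $s(S)=\lim_{q\to\infty}r_q/q^d$ exists, and $s(S)=1$ if and only if $S$ is regular.
\end{Th}

\section{Pluri-anticanonical sections}
\label{SecAnti}

Let $\pp$ be a prime of height one of $S$. As $S$ is normal and $k$ is perfect, $S_\pp$ is essentially smooth over $k$. We can thus choose $y_1,\ldots,y_d\in S_\pp$ whose differentials form a basis of $\Omega_{S_\pp/k}$. Write $dx=dx_1\wedge\cdots\wedge dx_d$, define $dy$ in the same way, and let $J_\pp\in S_\pp$ be given by $dx=J_\pp\,dy$. Up to a unit, $J_\pp$ does not depend on $y$, and it is a unit for all but finitely many $\pp$.

\begin{Def}
For $m\geq0$ we set
$$A_m=\{\gamma\in K\mid \gamma\in J_\pp^mS_\pp\text{ for every $\pp$ of height one}\},\qquad \mu(m)=\min\{v(\gamma)\mid\gamma\in A_m\}.$$
\end{Def}

In other words, $\gamma\in A_m$ when $\gamma\,(dx)^{-m}$ is regular in codimension one. Each $A_m$ is a non-zero ideal of $S$ and $A_mA_{m'}\subset A_{m+m'}$. Hence $\mu$ is non-negative and subadditive, and by Fekete's Lemma we can define
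$$\kappa=\lim_{m\to\infty}\frac{\mu(m)}{m}=\inf_{m\geq1}\frac{\mu(m)}{m}.$$

Differential operators provide elements of these ideals:

\begin{Lem}
\label{LemWronskian}
Let $\delta_1,\ldots,\delta_{N_n}\in D^n(R)$ and let $W=\det(\langle\delta_i,\xi^\alpha\rangle)_{i,\,|\alpha|\leq n}$. Then $c^{N_n}W\in A_{m_n}$. In particular,
$$v(W)\geq m_n\kappa-N_nv(c).$$
\end{Lem}

\begin{proof}
The operators $\delta_i'=\delta_i\circ c$ preserve $\overline{R}$, so they preserve every $S_\pp$. As forms on $P_n$, they are obtained by composing the $\delta_i$ with multiplication by $\tau(c)$, which has determinant $c^{N_n}$. Thus $\det(\langle\delta_i',\xi^\alpha\rangle)=c^{N_n}W$.

Fix $\pp$ and $y$ as above, and put $\eta_i=\tau(y_i)-y_i$. The monomials $\eta^\beta$ with $|\beta|\leq n$ form another basis of $P_n$. Each of them is an $S_\pp$-linear combination of elements of $\tau(S_\pp)$, so $\langle\delta_i',\eta^\beta\rangle\in S_\pp$.

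The matrix expressing the $\xi^\alpha$ in terms of the $\eta^\beta$ is block triangular. Its diagonal blocks are the symmetric powers, of degrees $0$ to $n$, of the Jacobian matrix of $x$ with respect to $y$. Its determinant is therefore $J_\pp^{m_n}$, and we conclude that $c^{N_n}W\in J_\pp^{m_n}S_\pp$.
\end{proof}

In turn, elements of $A_{q-1}$ give $S^q$-linear forms on $S$. This correspondence underlies the theory of Frobenius splittings (see \cite{MR} and \cite[\S1.3]{BK}).

\begin{Lem}
\label{LemCartier}
If $\gamma\in A_{q-1}$, then $f\mapsto\partial_{(q-1)\one}(\gamma f)$ is an $S^q$-linear map from $S$ to $S^q$.
\end{Lem}

\begin{proof}
Write $q=p^e$ and let $C$ be the $e$-th iterate of the Cartier operator on rational $d$-forms. It does not depend on coordinates, it satisfies $C(g^q\omega)=gC(\omega)$ and it preserves $S_\pp\,dy$. If $g=\sum_{0\leq\alpha_i<q}g_\alpha^qx^\alpha$, then $C(g\,dx)=g_{(q-1)\one}\,dx$. Hence
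$$\partial_{(q-1)\one}(g)=\big(C(g\,dx)/dx\big)^q.$$
Let $f\in S$. Given $\pp$, write $\gamma=J_\pp^{q-1}\gamma'$ with $\gamma'\in S_\pp$. Then
$$C(\gamma f\,dx)=C(J_\pp^q\gamma'f\,dy)=J_\pp\,C(\gamma'f\,dy)\in S_\pp\,dx.$$
As $S$ is the intersection of the $S_\pp$, we get $C(\gamma f\,dx)/dx\in S$. Linearity follows from the $K^q$-linearity of $\partial_{(q-1)\one}$.
\end{proof}

\section{A concave function attached to Taylor expansions}
\label{SecConcave}

Let $\LL\subset K[[\xi]]$ be the $V$-module spanned by $\tau(S)$. It is a $V$-algebra, and it contains $\xi_i=\tau(x_i)-x_i$. Its image $\LL_n$ in $P_n$ contains the monomials and has bounded denominators by Lemma \ref{LemEis}, so it is a lattice.

We order $\N^d$ first by total degree and then lexicographically. This order, denoted by $\prec$, is compatible with addition. We write $[F]_\alpha$ for the coefficient of $\xi^\alpha$ in a series $F$.

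\begin{Def}
For $\alpha\in\N^d$ we set
$$b(\alpha)=\max\{-v([F]_\alpha)\mid F\in\LL\text{ and }[F]_{\alpha'}=0\text{ for all }\alpha'\prec\alpha\},$$
and we choose a series $E_\alpha\in\LL$ attaining the maximum.
\end{Def}

The maximum exists because $\LL_{|\alpha|}$ is a lattice.

\begin{Prop}
\label{Propb}
The function $b$ has the following properties:
\begin{itemize}
\item[(1)] $b(\alpha)\geq0$ and $b(\alpha+\alpha')\geq b(\alpha)+b(\alpha')$. In particular, $b$ is non-decreasing in each variable.
\item[(2)] $\vol(\LL_n^\vee)=\sum_{|\alpha|\leq n}b(\alpha)$.
\item[(3)] $b(j\one)\leq j\kappa$ for all $j\geq1$.
\end{itemize}
\end{Prop}

\begin{proof}
For $(1)$, take $F=\xi^\alpha$ and $F=E_\alpha E_{\alpha'}$ in the definition.

The exponents of degree at most $n$ form an initial segment for $\prec$. Given $F\in\LL$, we can cancel its terms of degree at most $n$ one at a time, in increasing order, by subtracting $V$-multiples of the $E_\alpha$. Thus the $E_\alpha$ with $|\alpha|\leq n$ give a triangular basis of $\LL_n$, which proves $(2)$.

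For $(3)$, choose $\gamma\in A_{q-1}$ with $v(\gamma)=\mu(q-1)$. By Lemma \ref{LemCartier}, the coefficient $[\tau(\gamma)F]_{(q-1)\one}$ belongs to $V$ for every $F\in\tau(S)$, and hence for every $F\in\LL$. For $F=E_{(q-1)\one}$ this coefficient is $\gamma\,[F]_{(q-1)\one}$, so $b((q-1)\one)\leq\mu(q-1)$. Using $(1)$, we obtain
$$\left\lfloor\frac{q-1}{j}\right\rfloor b(j\one)\leq\mu(q-1).$$
It remains to divide by $q-1$ and let $q\to\infty$.
\end{proof}

For $y\in\R_{\geq0}^d$, let $\lfloor y\rfloor$ be the vector of integer parts of its coordinates. By Proposition \ref{Propb}, the function $t\mapsto b(\lfloor ty\rfloor)$ is non-decreasing, superadditive and of at most linear growth. We can therefore define
$$\beta(y)=\lim_{t\to\infty}\frac{b(\lfloor ty\rfloor)}{t}=\sup_{t>0}\frac{b(\lfloor ty\rfloor)}{t}.$$
Let $\Delta=\{y\in\R^d_{\geq0}\mid y_1+\cdots+y_d\leq1\}$ and $\Gamma_q=\{0,\ldots,q-1\}^d$.

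\begin{Prop}
\label{PropLinear}
There is a linear form $\ell$ on $\R^d$ such that $\ell(\one)=\kappa$ and $\ell\geq\beta$ on $\R^d_{\geq0}$. Moreover,
\begin{align}
\lim_{n\to\infty}\frac{1}{n^{d+1}}\Big(m_n\kappa-\sum_{|\alpha|\leq n}b(\alpha)\Big)&=\int_\Delta(\ell-\beta), \label{EqSimplex}\\
\lim_{q\to\infty}\frac{1}{q^{d+1}}\Big(\frac{q^d(q-1)}{2}\,\kappa-\sum_{\alpha\in\Gamma_q}b(\alpha)\Big)&=\int_{[0,1]^d}(\ell-\beta). \label{EqCube}
\end{align}
\end{Prop}

\begin{proof}
The function $\beta$ is positively homogeneous and superadditive, so it is concave. It has a supporting affine function $\ell_0\geq\beta$ at the interior point $\one$, and $\ell_0$ is linear by homogeneity. By $(3)$ in Proposition \ref{Propb}, we have $\ell_0(\one)=\beta(\one)\leq\kappa$. We take $\ell(y)=\ell_0(y)+(\kappa-\beta(\one))\,y_1$.

Since $\sum_{|\alpha|\leq n}\alpha=m_n\one$ and $\sum_{\alpha\in\Gamma_q}\alpha=\frac{q^d(q-1)}{2}\one$, the expressions in parentheses are the sums of $\ell(\alpha)-b(\alpha)$ over these two sets of exponents. Consider the step functions
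$$y\mapsto\frac{\ell(\lfloor ty\rfloor)-b(\lfloor ty\rfloor)}{t},\qquad t\geq1.$$
They are uniformly bounded on bounded sets and converge pointwise to $\ell-\beta$. The quotient in \eqref{EqSimplex} is the integral of this function, for $t=n$, over the set $\{y\geq 0\mid|\lfloor ny\rfloor|\leq n\}$, which lies between $\Delta$ and $(1+d/n)\Delta$. The quotient in \eqref{EqCube} is its integral, for $t=q$, over $[0,1)^d$. Both formulas follow by dominated convergence.
\end{proof}

\section{Comparing the two signatures}
\label{SecCompare}

We fix $\ell$ as in Proposition \ref{PropLinear}. We also fix $0\neq h\in R$ such that $h^{|\alpha|}\partial_\alpha(R)\subset R$ for all $\alpha$.

\subsection{The estimate on the simplex}

\begin{Prop}
\label{PropSimplex}
We have
$$\int_\Delta(\ell-\beta)\leq\frac{v(h)}{d!}\,\big(1-\sd(R)\big).$$
\end{Prop}

\begin{proof}
Let $\LL_n'\subset\LL_n$ be the $V$-span of the image of $\tau(R)$ in $P_n$. It contains the monomials because $x_i\in R$, so it is a lattice. Let $\Lambda$ be its dual. Since $\LL_n^\vee\subset\Lambda$, Proposition \ref{Propb} gives
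\begin{equation}
\label{Eq1}
\vol(\Lambda)\leq\sum_{|\alpha|\leq n}b(\alpha).
\end{equation}

Let $\Lambda'$ be the $V$-span of $D^n(R)$. It is contained in $\Lambda$, since $\langle\delta,\tau(f)\rangle=\delta(f)\in R$ for $\delta\in D^n(R)$ and $f\in R$. On the other hand, $\Lambda\subset\bigoplus_{|\alpha|\leq n}V\partial_\alpha$ and $h^n\partial_\alpha\in D^n(R)$ for $|\alpha|\leq n$. Hence
$$h^n\Lambda\subset\Lambda'\subset\Lambda.$$

Take $\delta_i$ and $f_j$ as in Lemma \ref{LemDual}. As $\mm\subset\pi V$, the matrix $(\langle\delta_i,\tau(f_j)\rangle)$ is the identity modulo $\pi$. The classes of $\delta_1,\ldots,\delta_{a_n}$ in $\Lambda/\pi\Lambda$ are therefore linearly independent. By $(1)$ in Lemma \ref{LemLattice},
\begin{equation}
\label{Eq2}
\vol(\Lambda')\leq\vol(\Lambda)+(N_n-a_n)\,n\,v(h).
\end{equation}

By Nakayama's Lemma, $\Lambda'$ has a $V$-basis consisting of elements of $D^n(R)$. Applying Lemma \ref{LemWronskian} to this basis, we get
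\begin{equation}
\label{Eq3}
\vol(\Lambda')\geq m_n\kappa-N_nv(c).
\end{equation}

From \eqref{Eq1}, \eqref{Eq2} and \eqref{Eq3} we deduce that
$$m_n\kappa-\sum_{|\alpha|\leq n}b(\alpha)\leq N_nv(c)+(N_n-a_n)\,n\,v(h).$$
Divide by $n^{d+1}$ and let $n\to\infty$ along a sequence for which $a_n/N_n\to\sd(R)$. Since $N_n/n^d\to1/d!$, the result follows from \eqref{EqSimplex}.
\end{proof}

\subsection{The estimate on the cube}

\begin{Prop}
\label{PropCube}
We have
$$v(\nn)\,\big(1-s(S)\big)\leq2\int_{[0,1]^d}(\ell-\beta).$$
\end{Prop}

\begin{proof}
Fix $q$ and choose $\gamma\in A_{q-1}$ with $v(\gamma)=\mu(q-1)$. Consider the $V$-bilinear form
$$B(F,G)=[\tau(\gamma)FG]_{(q-1)\one}$$
on $\LL$. We have $B(\tau(f),\tau(g))=\partial_{(q-1)\one}(\gamma fg)$, so $B$ takes values in $V$ by Lemma \ref{LemCartier}. For $\alpha\in\Gamma_q$, put $\alpha^*=(q-1)\one-\alpha$. We are going to study the determinant of the $q^d\times q^d$ matrix
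$$M=\big(B(E_\alpha,E_{\lambda^*})\big)_{\alpha,\lambda\in\Gamma_q}$$
in two ways.

First, the smallest exponent in $\tau(\gamma)E_\alpha E_{\lambda^*}$ is $\alpha+\lambda^*$. If $\alpha\succ\lambda$, this exponent is larger than $\lambda+\lambda^*=(q-1)\one$ and the corresponding entry vanishes. So $M$ is triangular, with diagonal entries $\gamma\,[E_\alpha]_\alpha\,[E_{\alpha^*}]_{\alpha^*}$. As $\alpha\mapsto\alpha^*$ permutes $\Gamma_q$, we obtain
\begin{equation}
\label{Eq4}
v(\det M)=q^d\mu(q-1)-2\sum_{\alpha\in\Gamma_q}b(\alpha).
\end{equation}

Second, write $S=S^qw_1\oplus\cdots\oplus S^qw_{r_q}\oplus T$, where the $S^q$-module $T$ has no non-zero free summand. Every $S^q$-linear map $T\to S^q$ takes values in the maximal ideal of $S^q$, whose elements have valuation at least $q\,v(\nn)$. Let $f,g\in S$ and write $f=\sum_i z_i^qw_i+f'$ with $z_i\in S$ and $f'\in T$. By Lemma \ref{LemCartier},
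$$B(\tau(f),\tau(g))\equiv\sum_{i=1}^{r_q}z_i^q\,B(\tau(w_i),\tau(g))\pmod{\pi^{q\,v(\nn)}},$$
and the $z_i$ do not depend on $g$. By bilinearity, for every $F\in\LL$ the form $B(F,\cdot)$ is congruent modulo $\pi^{q\,v(\nn)}$ to a $V$-linear combination of the $r_q$ forms $B(\tau(w_i),\cdot)$.

It follows that $M=M_0+\pi^{q\,v(\nn)}M_1$ for some matrices $M_0,M_1$ over $V$, with $M_0$ of rank at most $r_q$. By $(2)$ in Lemma \ref{LemLattice},
\begin{equation}
\label{Eq5}
v(\det M)\geq(q^d-r_q)\,q\,v(\nn).
\end{equation}

Combining \eqref{Eq4} and \eqref{Eq5}, and dividing by $q^{d+1}$, we get
$$v(\nn)\Big(1-\frac{r_q}{q^d}\Big)\leq\frac{\mu(q-1)-(q-1)\kappa}{q}+\frac{2}{q^{d+1}}\Big(\frac{q^d(q-1)}{2}\,\kappa-\sum_{\alpha\in\Gamma_q}b(\alpha)\Big).$$
The first summand tends to zero by the definition of $\kappa$, and the limit of the second one is given by \eqref{EqCube}.
\end{proof}

\subsection{The comparison inequality}

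\begin{Th}
\label{ThIneq}
Let $(S,\nn)$ be the localization of $\overline{R}$ at a maximal ideal and let $v$ be a discrete valuation of $K$ dominating $S$. Let $0\neq h\in R$ be such that $h^{|\alpha|}\partial_\alpha(R)\subset R$ for all $\alpha$. Then
$$1-s(S)\leq\frac{2\,d^{\,d+1}}{d!}\cdot\frac{v(h)}{v(\nn)}\cdot\big(1-\sd(R)\big).$$
\end{Th}

\begin{proof}
The function $\ell-\beta$ is non-negative and homogeneous of degree one, and $[0,1]^d$ is contained in the dilated simplex $d\cdot\Delta$. Therefore
$$\int_{[0,1]^d}(\ell-\beta)\leq\int_{d\cdot\Delta}(\ell-\beta)=d^{\,d+1}\int_\Delta(\ell-\beta).$$
We conclude by Propositions \ref{PropSimplex} and \ref{PropCube}.
\end{proof}

\begin{Rmk}
The element $h$ is explicit. If $R$ is a local ring of a hypersurface $\Phi(x_1,\ldots,x_d,z)=0$ on which $\partial\Phi/\partial z$ is not identically zero, the proof of Lemma \ref{LemEis} allows us to take $h=(\partial\Phi/\partial z)^2$.
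\end{Rmk}

\section{Rings of differential signature one}
\label{SecOne}

The condition $\overline{R}^{\,q}\subset R$ in Theorem \ref{ThMain} only requires the differential signature to be positive. The first step of the proof, that $R$ is then a simple module over its differential operators, appears in \cite{BJN}.

\begin{Lem}
\label{LemHomeo}
If $\sd(R)>0$, then $\overline{R}^{\,q}\subset R$ for some $q$.
\end{Lem}

\begin{proof}
Suppose that a non-zero ideal $\mathfrak{a}\subset\mm$ is stable under all differential operators. Then $\mathfrak{a}+\mm^n\subset\mm^{\langle n\rangle}$ for all $n$. As $\dim R/\mathfrak{a}<d$, this gives $\sd(R)=0$. Thus no such ideal exists.

Now consider the increasing union of ideals
$$\mathfrak{c}=\bigcup_q\,\{f\in R\mid \overline{R}^{\,q}f\subset R\},$$
which contains $c\neq0$. Let $f\in\mathfrak{c}$ and let $\delta$ be a differential operator on $R$. Choose $q$ larger than the order of $\delta$ and such that $\overline{R}^{\,q}f\subset R$. For every $z\in\overline{R}$ we have $z^q\delta(f)=\delta(z^qf)\in R$, so $\delta(f)\in\mathfrak{c}$. By the first paragraph, $1\in\mathfrak{c}$.
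\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
$(1)\Rightarrow(2)$: By Theorem \ref{ThIneq}, the localization of $\overline{R}$ at any maximal ideal has $F$-signature one. Hence $\overline{R}$ is regular by Theorem \ref{ThFsig}. The remaining assertion is Lemma \ref{LemHomeo}.

\medskip
\noindent $(2)\Rightarrow(1)$: Since $\overline{R}^{\,q}\subset R$, the ring $\overline{R}$ is local, so it equals $S$. We may assume that the monomials with exponents in $\Gamma_q$ in a regular system of parameters are our basis of $S$ over $S^q$. Let $\rho:S\to S^q$ be the projection onto the summand generated by $1$. It is a differential operator of order at most $n_0=d(q-1)$, with $\rho(1)=1$ and $\rho(S)\subset R$.

Let $f\in R\setminus\nn^{n+1}$. As $S$ is regular, some operator in $D^n(S)$ sends $f$ to a unit. After multiplying it by the inverse of this unit, we get $\delta\in D^n(S)$ with $\delta(f)=1$. The restriction of $\rho\circ\delta$ to $R$ belongs to $D^{n+n_0}(R)$ and sends $f$ to $1$. This shows that
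$$\mm^{\langle n+n_0+1\rangle}\subset R\cap\nn^{n+1}.$$
Let $j$ be the $\nn$-adic order of $c$. This order is additive because $S$ is regular, and $cS\subset R$. So, for $n\geq j$,
$$a_{n+n_0}\geq\dim_k\frac{R}{R\cap\nn^{n+1}}\geq\dim_k\frac{cS}{cS\cap\nn^{n+1}}=\dim_k\frac{S}{\nn^{n+1-j}}=N_{n-j}.$$
Together with $a_n\leq N_n$, this proves that $a_n/N_n\to1$.

\medskip
If $R$ is normal, condition $(2)$ just says that $R$ is regular.
\end{proof}

The two implications also give information about the upper limit in the definition:

\begin{Cor}
If $a_n/N_n$ tends to one along a subsequence, then $N_n-a_n=O(n^{d-1})$. In particular, the whole sequence tends to one.
\end{Cor}

\begin{proof}
By Theorem \ref{ThMain}, condition $(2)$ holds. We have just seen that it implies $N_{n-n_0-j}\leq a_n\leq N_n$ for large $n$.
\end{proof}

We end with the examples announced in the introduction. They are free over a regular subring containing all $p$-th powers, a feature that T. Shibuta used to find rings of finite $F$-representation type that are not $F$-rational \cite{Shibuta}.

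\begin{Ex}
\label{ExInsep}
Let $d\geq2$, let $r>p$ be prime to $p$ and let $R$ be the local ring at the origin of the hypersurface
$$z^p=x_1^r+\cdots+x_d^r.$$
The singularity is isolated, so $R$ is normal. The equation belongs to $(x_1^p,\ldots,x_d^p,z^p)$, hence so does its $(p-1)$-th power. By Fedder's criterion \cite{Fedder}, $R$ is not $F$-pure, and thus $s(R)=0$. We claim that
$$\sd(R)\geq p^{1-d}.$$

The ring $R$ is free over $O=k[x]_{(x)}$, with basis $1,z,\ldots,z^{p-1}$. Let $\rho_0,\ldots,\rho_{p-1}:R\to O$ be the coordinate maps and let $H_\alpha$ be the Hasse derivatives of $O$. The map $H_\alpha\rho_i:R\to O\subset R$ is killed by any $|\alpha|+1$ successive commutators with elements of $O$. Moreover, taking the commutator with $z$ exactly $p$ times amounts to taking the commutator with $z^p\in O$. Hence $H_\alpha\rho_i$ is a differential operator on $R$ of order at most $p|\alpha|+p-1$.

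If $f\notin(x)^nR$, then $H_\alpha\rho_i(f)$ is a unit for some $i$ and some $\alpha$ with $|\alpha|\leq n-1$. Therefore $\mm^{\langle pn\rangle}\subset(x)^nR$, and
$$\dim_kR/\mm^{\langle pn\rangle}\geq p\binom{n+d-1}{d}.$$
This proves the claim. For $p=d=2$ we get $\sd(R)\geq1/2$ for every odd $r\geq3$.
\end{Ex}

\begin{Rmk}
The factor $v(h)/v(\nn)$ in Theorem \ref{ThIneq} depends on the singularity. Our argument therefore does not give a uniform constant $\varepsilon>0$ such that $\sd(R)\leq1-\varepsilon$ for all singular normal $R$ of a given dimension. Example \ref{ExInsep} shows that, in dimension two, such a constant cannot exceed $1/2$, even among rings that are not $F$-pure.
\end{Rmk}

\end{document}
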